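\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LET}{\textsc{Lettericity}}
\newcommand{\TOS}{\textsc{Two-Order-SAT}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\eps}{\varepsilon}

\title{Lettericity Is Hard to Approximate, Even on Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A letter representation of a graph $G$ orders its vertices and labels them with letters so that the adjacency of two vertices depends only on the ordered pair of their letters. The lettericity $\ell(G)$ is the least number of letters that suffices. Fernau, German, Mann, and Morawietz recently proved that deciding $\ell(G)\le k$ is \NP-complete, and Vatter proved this for four-colorable comparability graphs. Neither result excludes good approximation algorithms.

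We show that it is \NP-hard to distinguish $n$-vertex graphs of lettericity at most $n^{1/2+\eps}$ from those of lettericity $\Omega(n)$, even among bipartite graphs, split graphs, or co-bipartite graphs (Theorem~\ref{thm:main}). So unless $\mathsf P=\NP$, lettericity cannot be approximated within $n^{1/2-\eps}$ in polynomial time (Corollary~\ref{cor:inapprox}). The Exponential Time Hypothesis excludes even the factor $\sqrt n/\log^3 n$ (Theorem~\ref{thm:eth}).

We complement this with a polynomial-time algorithm that represents every graph $G$ with $O(\ell(G)^3\log^4 n)$ letters, and thus approximates lettericity within $O(n^{2/3}\log^{4/3}n)$ (Theorem~\ref{thm:algorithm}).
\end{abstract}

\noindent\textbf{Keywords:} Lettericity, hardness of approximation, approximation algorithms, Exponential Time Hypothesis

\section{Introduction}

Petkov\v{s}ek~\cite{Pet02} defined letter graphs in his study of well-quasi-ordering. A word $w_1\cdots w_n$ over an alphabet $\Sigma$ and a \emph{decoder} $D\subseteq\Sigma^2$ describe the graph on $\{1,\dots,n\}$ in which $i<j$ are adjacent exactly when $(w_i,w_j)\in D$. The \emph{lettericity} $\ell(G)$ is the size of a smallest alphabet over which $G$ can be described in this way, up to isomorphism. \LET{} is the problem of deciding, given $G$ and $k$, whether $\ell(G)\le k$. Its complexity was determined only recently.
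\begin{itemize}
\item Alecu, Kant\'e, Lozin, and Zamaraev~\cite{AKLZ26} showed that it is fixed-parameter tractable in $k$.
\item Fernau, German, Mann, and Morawietz~\cite{FGMM26} showed that it is \NP-complete, and that it has no $2^{o(n)}$-time algorithm under the Exponential Time Hypothesis (ETH).
\item Vatter~\cite{Vat26} independently showed that it is \NP-complete, even on four-colorable comparability graphs.
\end{itemize}
Both hardness proofs concern the exact value of $\ell(G)$. They leave open whether a representation with, say, twice the optimal number of letters can be found efficiently.

Our main result is that even a very rough estimate is hard to obtain. For every $\eps\in(0,1/2)$, it is \NP-hard to tell whether a bipartite graph on $n$ vertices has lettericity at most $n^{1/2+\eps}$ or at least $2^{-16}n$ (Theorem~\ref{thm:main}). This strengthens the \NP-completeness theorems of~\cite{FGMM26,Vat26} in two ways. Exact hardness becomes hardness of approximation within $n^{1/2-\eps}$, and the inputs are restricted to bipartite graphs, which are the two-colorable comparability graphs. The same theorem holds for split graphs and for co-bipartite graphs. Under the ETH, the factor improves to $\sqrt n/\log^3n$ (Theorem~\ref{thm:eth}).

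The reduction turns the disjunction of two ordering conditions into an $L\times L$ grid of vertices. If the first condition holds, then each column of the grid needs only one letter. If the second holds, the same is true of each row. If both fail, then a letter can serve only a constant number of grid vertices. The vertices that carry the conditions number only $O(L)$ per grid, so we obtain a gap of order $L$ versus $L^2$.

We also show that the exponent $1/2$ cannot be raised beyond $2/3$ unless $\mathsf P=\NP$: a representation with $O(\ell(G)^3\log^4n)$ letters can be found in polynomial time (Theorem~\ref{thm:algorithm}). We know of no earlier inapproximability result or nontrivial polynomial-time approximation for lettericity. We do not determine the exact exponent.

\smallskip\noindent\emph{Earlier ideas.}
We work throughout with the characterization of letter representations by distinguishers, due to Ferguson~\cite{Fer20} and to~\cite{FGMM26}. The clause gadget of Section~\ref{sec:order} encodes a false clause as a directed cycle, as does the clause gadget of~\cite{FGMM26}. Disjunctions of two precedence conditions go back at least to Papadimitriou's polygraphs~\cite{Pap79}. Giving private letters to one side of a bipartite graph, while the other side shares letters, is a device used by Vatter~\cite{Vat26}. That a repeated cyclic conflict forces large lettericity is known from the chain circuits of Alecu and Lozin~\cite{AL21}. Our algorithm recovers the vertex order from an acyclic digraph, as in~\cite{AKLZ26,FGMM26,GMS26}, and it propagates orientations between classes, as Grobler, Morawietz, and Sacher~\cite{GMS26} do when the letters are prescribed. The new ingredients are the grid gadget of Section~\ref{sec:grid} and the structural Lemma~\ref{lem:structure} behind the algorithm.

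\section{Preliminaries}

\subsection{General Notions}
Graphs are finite and simple, $N(v)$ is the open neighborhood of $v$, and $[L]=\{1,\dots,L\}$. We write $\log$ for $\log_2$. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set, and \emph{co-bipartite} if they can be partitioned into two cliques. Given a linear order $\prec$, let $I_\prec(u,v)$ be the set of elements strictly between $u$ and $v$, whichever of the two comes first. For a set $A$, the notation $u\prec A$ means that $u\prec x$ for all $x\in A$, and similarly for $A\prec u$.

\subsection{Notation for the Lettericity Problem}
We use the notation of~\cite{FGMM26}. A \emph{letter representation} $(\prec,\lambda,D)$ of $G=(V,E)$ consists of a linear order $\prec$ of $V$, a map $\lambda\colon V\to\Sigma$, and a decoder $D\subseteq\Sigma^2$, such that vertices $u\prec v$ are adjacent if and only if $(\lambda(u),\lambda(v))\in D$. The nonempty sets $\lambda^{-1}(a)$ are the \emph{letter classes}, and $\ell(G)$ is the least possible number of them. Passing to an induced subgraph does not increase $\ell$. An algorithm \emph{approximates lettericity within $r$} if it returns a number between $\ell(G)$ and $r\cdot\ell(G)$.

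\subsection{Distinguishers and Intervals}
A vertex $x\notin\{u,v\}$ \emph{distinguishes} $u$ and $v$ if it is adjacent to exactly one of them. We write $\Delta(u,v)$, or $\Delta_G(u,v)$, for the set of all such vertices.

\begin{lemma}[{\cite[Lemma~1]{FGMM26}, extending \cite[Lemma~1]{Fer20}}]\label{lem:interval}
Let $\prec$ be a linear order of $V(G)$ and let $\lambda\colon V(G)\to\Sigma$. Some decoder $D$ makes $(\prec,\lambda,D)$ a letter representation of $G$ if and only if $\Delta(u,v)\subseteq I_\prec(u,v)$ for all distinct $u,v$ with $\lambda(u)=\lambda(v)$.
\end{lemma}

When the condition holds, one may take $D=\{(\lambda(u),\lambda(v)): u\prec v,\ uv\in E(G)\}$.

\begin{lemma}\label{lem:between}
Let $u,v,w$ be distinct vertices with the same letter in a letter representation $(\prec,\lambda,D)$. If $\Delta(u,w)$ meets both $\Delta(u,v)$ and $\Delta(v,w)$, then $v\in I_\prec(u,w)$.
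\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interval}, the intervals $I_\prec(u,w)$ and $I_\prec(u,v)$ intersect. Hence $v$ and $w$ lie on the same side of $u$. Likewise, $u$ and $v$ lie on the same side of $w$. So neither $u$ nor $w$ is the middle one of the three vertices.
\end{proof}

\section{Reduction from \textsc{3-SAT} to a Specialized Ordering Problem}\label{sec:order}

An instance $J$ of \TOS{} consists of two disjoint finite sets $X^1,X^2$ and a list of $M$ \emph{constraints}. A constraint $d$ names two distinct elements $p_d^b,q_d^b\in X^b$ for each $b\in\{1,2\}$. Linear orders $<^1$ of $X^1$ and $<^2$ of $X^2$ \emph{satisfy} $d$ if
\[
p_d^1<^1q_d^1\qquad\text{or}\qquad p_d^2<^2q_d^2 .
\]
Let $\viol(J)$ be the least number of constraints violated by a pair of orders. For a formula $\varphi$ in conjunctive normal form, let $\unsat(\varphi)$ be the least number of clauses falsified by an assignment.

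\begin{theorem}\label{thm:order}
Let $\varphi$ have $m\ge1$ clauses, each with three not necessarily distinct literals. In polynomial time one can construct an instance $J$ of \TOS{} with $M=3m$ constraints such that $|X^1|+|X^2|\le3M$ and $\viol(J)=\unsat(\varphi)$.
\end{theorem}

\subsection{The Reduction}
The set $X^1$ has three elements $y_{C,i}$, $i\in\mathbb Z_3$, for each clause $C$. The set $X^2$ has one element for each of the two literals $x,\bar x$ of each variable $x$ occurring in $\varphi$. For a clause $C=(l_0\vee l_1\vee l_2)$ and each $i\in\mathbb Z_3$, we add the constraint
\begin{equation}\label{eq:constraint}
y_{C,i}<^1y_{C,i+1}\qquad\text{or}\qquad l_i<^2\bar l_i .
\end{equation}
There are $3m$ constraints, and $|X^1|+|X^2|\le3m+6m=3M$.

\subsection{Correctness}
\noindent\textbf{Forward Direction.}
Given an assignment, let $<^2$ put the true literal of each variable before the false one. For each clause $C$, choose an index $i$, with $l_i$ true if $C$ is true. Let $<^1$ satisfy $y_{C,i+1}<^1y_{C,i+2}<^1y_{C,i}$. The constraints of $C$ with indices $i+1$ and $i+2$ then hold, and the one with index $i$ holds if $C$ is true. Hence $\viol(J)\le\unsat(\varphi)$.

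\smallskip\noindent\textbf{Backward Direction.}
Given the two orders, declare a literal $l$ true if $l<^2\bar l$. For a false clause, the second alternative in~\eqref{eq:constraint} fails for all three indices. The three first alternatives form a cycle, so they cannot all hold. Each false clause thus has a violated constraint of its own, and $\unsat(\varphi)\le\viol(J)$. This proves Theorem~\ref{thm:order}.

\section{Reduction from the Ordering Problem to Lettericity}\label{sec:grid}

\begin{theorem}\label{thm:grid}
Let $J$ be an instance of \TOS{} with $M\ge1$ constraints and $|X^1|+|X^2|\le3M$, and let $L\ge1$ be an integer. In time polynomial in $M$ and $L$ one can construct a bipartite graph $H$ with sides $U$ and $W$ and with $n$ vertices, where $ML^2\le n\le9ML^2$, such that:
\begin{enumerate}
\item if $\viol(J)=0$, then $\ell(H)\le9ML$;
\item $\ell(H)\ge\viol(J)^2L^2/(8M)$.
\end{enumerate}
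Both statements remain true if $U$, or each of $U$ and $W$, is made into a clique.
\end{theorem}

We prove the theorem in the next two subsections. The argument makes no use of the edges inside $U$, and it needs only that $W$ is a clique or an independent set. It therefore covers the last sentence of the theorem as well.

\subsection{Construction of the Graph $H$}
The side $U$ has three kinds of vertices:
\begin{itemize}
\item a \emph{copy} $x[t]$ for every $x\in X^1\cup X^2$ and every \emph{layer} $t\in[L]$;
\item \emph{markers} $z^b[0],z^b[1],\dots,z^b[L]$ for each $b\in\{1,2\}$;
\item a \emph{tag} $a_d$ for every constraint $d$.
\end{itemize}
Thus $|U|\le3ML+2(L+1)+M\le8ML$. For a constraint $d$, an index $b\in\{1,2\}$, and $t\in[L]$, put
\[
S_d^b(t)=\{p_d^b[s]:1\le s\le t\}\cup\{q_d^b[s]:1\le s<t\}\cup\{z^b[s]:0\le s<t\}.
\]
This is the initial segment ending at $p_d^b[t]$ of the sequence
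\[
z^b[0],\ p_d^b[1],\ q_d^b[1],\ z^b[1],\ p_d^b[2],\ q_d^b[2],\ z^b[2],\ \dots
\]
The sets $S_d^b(t)$ grow with $t$, and $S_d^1(i)$ is always disjoint from $S_d^2(j)$.

The side $W$ is the disjoint union of the \emph{grids} $W_d=\{w_d(i,j):i,j\in[L]\}$, one for each constraint $d$. The edges of $H$ are given by
\[
N(w_d(i,j))=\{a_d\}\cup S_d^1(i)\cup S_d^2(j).
\]
We have $n=ML^2+|U|$, which lies in the stated range.

\subsection{Correctness Proof}
\noindent\textbf{Forward Direction.}
Suppose that $<^1$ and $<^2$ satisfy every constraint. Write $X^b[t]$ for the list of the copies $x[t]$, $x\in X^b$, sorted by $<^b$. Order $U$ by listing first the tags and then, for $b=1$ and $b=2$ in turn,
\[
z^b[0],\ X^b[1],\ z^b[1],\ X^b[2],\ z^b[2],\ \dots,\ X^b[L],\ z^b[L].
\]
Give each vertex of $U$ a letter of its own.

Consider a constraint $d$. If $p_d^1<^1q_d^1$, insert each $w_d(i,j)$ between $p_d^1[i]$ and the next vertex of $U$, and give it the letter $(d,j)$. Otherwise $p_d^2<^2q_d^2$. In that case insert $w_d(i,j)$ between $p_d^2[j]$ and the next vertex of $U$, and give it the letter $(d,i)$. Vertices inserted at the same place are ordered arbitrarily.

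We check the condition of Lemma~\ref{lem:interval} for a constraint of the first kind; the second kind is symmetric. Two vertices with the same letter have the form $w_d(i,j)$ and $w_d(i',j)$ with $i<i'$. Their distinguishers are
\[
S_d^1(i')\setminus S_d^1(i)=\{q_d^1[s],\,z^1[s]:i\le s<i'\}\cup\{p_d^1[s]:i<s\le i'\}.
\]
Since $p_d^1<^1q_d^1$, all these vertices come after $p_d^1[i]$, and none comes after $p_d^1[i']$. They therefore lie between $w_d(i,j)$ and $w_d(i',j)$. We obtain a letter representation with $|U|+ML\le9ML$ letters.

\smallskip\noindent\textbf{Backward Direction.}
Let $(\prec,\lambda,D)$ be any letter representation of $H$. Each layer $t$ yields a pair of orders $<_t^1,<_t^2$, whose directions are fixed by the markers. For distinct $x,y\in X^b$, define
\[
x<_t^by\quad\text{if}\quad
\begin{cases}
x[t]\prec y[t] &\text{and } z^b[t-1]\prec z^b[t],\ \text{ or}\\
y[t]\prec x[t] &\text{and } z^b[t]\prec z^b[t-1].
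\end{cases}
\]
Each $<_t^b$ is a linear order of $X^b$. Let $F_d^b=\{t\in[L]:q_d^b<_t^bp_d^b\}$ be the set of layers in which alternative $b$ of constraint $d$ fails. Every layer violates at least $\viol(J)$ constraints, so
\begin{equation}\label{eq:failures}
\sum_d|F_d^1\cap F_d^2|\ \ge\ \viol(J)\cdot L .
\end{equation}
Call $w_d(i,j)$ \emph{exposed} if $i\in F_d^1$ and $j\in F_d^2$.

\begin{lemma}\label{lem:exposed}
Every letter class contains at most eight exposed vertices.
\end{lemma}

\begin{proof}
Let $Q$ be a letter class. Suppose that $Q$ contains vertices $w'\prec w\prec w''$ from three different grids, with $w\in W_d$. Then $a_d$ belongs to both $\Delta(w',w)$ and $\Delta(w,w'')$. By Lemma~\ref{lem:interval} it lies on both sides of $w$, which is impossible. So $Q$ meets at most two grids, and it suffices to show that each $Q\cap W_d$ has at most four exposed vertices.

Suppose that $Q$ contains $w'=w_d(i',j')$, $w=w_d(i,j)$, and $w''=w_d(i'',j'')$, where $i'<i<i''$ and the second coordinates are arbitrary. The vertices $z^1[i-1]$ and $p_d^1[i]$ are adjacent to $w$ and $w''$ but not to $w'$. The vertices $q_d^1[i]$ and $z^1[i]$ are adjacent to $w''$ but not to $w'$ or $w$. Hence
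\[
z^1[i-1],\,p_d^1[i]\in\Delta(w',w)\cap\Delta(w',w''),\qquad
q_d^1[i],\,z^1[i]\in\Delta(w,w'')\cap\Delta(w',w'').
\]
By Lemma~\ref{lem:between}, $w$ lies between $w'$ and $w''$. By Lemma~\ref{lem:interval}, $z^1[i-1]$ and $p_d^1[i]$ then lie on one side of $w$, while $q_d^1[i]$ and $z^1[i]$ lie on the other. Thus $p_d^1[i]\prec q_d^1[i]$ if and only if $z^1[i-1]\prec z^1[i]$. This says that $p_d^1<_i^1q_d^1$, so $i\notin F_d^1$ and $w$ is not exposed.

Consequently, the first coordinate of an exposed vertex of $Q\cap W_d$ is the smallest or the largest first coordinate occurring in $Q\cap W_d$. By symmetry the same holds for its second coordinate. This leaves at most four vertices.
\end{proof}

By the Cauchy--Schwarz inequality and~\eqref{eq:failures}, the number of exposed vertices is
\[
\sum_d|F_d^1|\cdot|F_d^2|\ \ge\ \sum_d|F_d^1\cap F_d^2|^2\ \ge\ \frac{\viol(J)^2L^2}{M}.
\]
Lemma~\ref{lem:exposed} now gives the lower bound on $\ell(H)$, and Theorem~\ref{thm:grid} is proved.

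\section{Complexity Results for \LET}

\subsection{Hardness of Approximation}
We use the following case of a theorem of H\aa stad~\cite{Has01}. For formulas $\varphi$ with $m$ clauses of three literals each, it is \NP-hard to distinguish $\unsat(\varphi)=0$ from $\unsat(\varphi)\ge m/9$.

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1/2)$, it is \NP-hard to distinguish $n$-vertex graphs $G$ with $\ell(G)\le n^{1/2+\eps}$ from those with $\ell(G)\ge2^{-16}n$. This holds on each of the classes of bipartite graphs, split graphs, and co-bipartite graphs.
\end{theorem}

\begin{proof}
Given $\varphi$, apply Theorem~\ref{thm:order} and then Theorem~\ref{thm:grid} with $L=(9M)^{\lceil1/\eps\rceil}$. This takes polynomial time. The resulting graph $H$ is bipartite, split, or co-bipartite, according to which sides are made into cliques.

We have $n\ge ML^2$ and $n^\eps\ge L^\eps\ge9M$. So if $\unsat(\varphi)=0$, then
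\[
\ell(H)\le9ML\le9\sqrt{Mn}\le n^{1/2+\eps}.
\]
If $\unsat(\varphi)\ge m/9$, then $\viol(J)\ge M/27$, and
\[
\ell(H)\ge\frac{ML^2}{8\cdot27^2}\ge\frac{n}{9\cdot8\cdot27^2}>2^{-16}n .
\]
The two bounds are incompatible once $n$ exceeds a constant depending on $\eps$. As $n\ge m$, the formulas that give smaller graphs can be decided by brute force.
\end{proof}

\begin{corollary}\label{cor:inapprox}
On each of the three classes of Theorem~\ref{thm:main}, \LET{} is \NP-complete. Moreover, for every $\eps\in(0,1/2)$, unless $\mathsf P=\NP$, no polynomial-time algorithm on any of these classes approximates lettericity within $n^{1/2-\eps}$, or finds a representation of every input $G$ with $O(\ell(G)^{2-\eps})$ letters.
\end{corollary}

\begin{proof}
A letter representation can be verified in polynomial time, so the first statement follows from Theorem~\ref{thm:main}. For the others, apply that theorem with $\eps/4$. If $\ell(G)\le n^{1/2+\eps/4}$, then the first algorithm would return at most $n^{1-3\eps/4}$, and the second would use $O(n^{1-\eps^2/4})$ letters. Both quantities are below $2^{-16}n$ for large $n$.
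\end{proof}

H\aa stad's theorem serves only to make the larger lettericity linear in $n$. For any unsatisfiable formula we have $\viol(J)\ge1$, so the two bounds of Theorem~\ref{thm:grid} differ by a factor of at least $L/(72M^2)$. We use this in the next proof.

\begin{theorem}\label{thm:eth}
Under the ETH, no deterministic polynomial-time algorithm approximates lettericity within $\sqrt n/\log^3n$ on all sufficiently large bipartite graphs. The same holds for split graphs and for co-bipartite graphs.
\end{theorem}

\begin{proof}
Under the ETH, \textsc{3-SAT} with $m$ clauses has no $2^{o(m)}$-time algorithm~\cite{IPZ01}. Apply Theorems~\ref{thm:order} and~\ref{thm:grid} with $L=2^{\lceil M^{0.9}\rceil}$. Constructing $H$ and running a polynomial-time algorithm on it takes time $2^{O(M^{0.9})}=2^{o(m)}$. Since $\sqrt n\le3\sqrt M\,L$ and $\log n\ge M^{0.9}$, we have
\[
\frac{\sqrt n}{\log^3n}\le\frac{3L}{M^{2.2}}<\frac{L}{72M^2}
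\]
for large $M$. An approximation within this factor would therefore decide whether the formula is satisfiable.
\end{proof}

\subsection{An Approximation Algorithm}

\begin{theorem}\label{thm:algorithm}
There is a deterministic polynomial-time algorithm that, given a graph $G$ on $n\ge2$ vertices, finds a letter representation of $G$ with $O(\ell(G)^3\log^4n)$ letters. It approximates lettericity within $O(n^{2/3}\log^{4/3}n)$.
\end{theorem}

The algorithm first partitions the vertices into $O(\ell(G)\log n)$ sequences, each of which looks like a letter class when considered alone. Their requirements on the vertex order may conflict, so the sequences must be cut and the parts must be given directions. We show that after $O(\ell(G)^3\log^2n)$ suitable cuts, the directions are determined by parity conditions that can be read off from $G$, up to reversing parts that do not interact. Known approximation algorithms for two cycle-hitting problems then find nearly as few cuts. The full proof is in Appendix~\ref{app:algorithm}.

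\section{Conclusions}

Unless $\mathsf P=\NP$, the infimum of the exponents $c$ for which lettericity can be approximated within $O(n^c)$ in polynomial time lies between $1/2$ and $2/3$. Its value remains open. A polynomial-time algorithm using $\ell(G)^2\log^{O(1)}n$ letters would show that it is $1/2$. In our algorithm, the third factor of $\ell(G)$ comes from the count at the start of the proof of Lemma~\ref{lem:structure}, where one vertex may force a cut in every sequence.

Our graphs have large degrees and contain large complete bipartite subgraphs. They say nothing about trees, planar graphs, or cographs. The question of~\cite{FGMM26}, whether \LET{} can be solved in time $2^{O(k)}n^{O(1)}$, is also left open.

\begin{thebibliography}{99}
\bibitem{AKLZ26} B.~Alecu, M.~M. Kant\'e, V.~Lozin, and V.~Zamaraev. Lettericity of graphs: an FPT algorithm and a bound on the size of obstructions. \emph{Algorithmica}, 88(1):2, 2026.
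\bibitem{AL21} B.~Alecu and V.~Lozin. Understanding lettericity I: a structural hierarchy. Preprint, 2021.
\bibitem{ENSS98} G.~Even, J.~Naor, B.~Schieber, and M.~Sudan. Approximating minimum feedback sets and multicuts in directed graphs. \emph{Algorithmica}, 20(2):151--174, 1998.
\bibitem{Fer20} R.~Ferguson. On the lettericity of paths. \emph{Australasian Journal of Combinatorics}, 78:348--351, 2020.
\bibitem{FGMM26} H.~Fernau, S.~German, K.~Mann, and N.~Morawietz. Lettericity is NP-complete. arXiv:2609.28023, 2026.
\bibitem{GVY94} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Multiway cuts in directed and node weighted graphs. In \emph{ICALP}, LNCS 820, pages 487--498, 1994.
\bibitem{GVY96} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM Journal on Computing}, 25(2):235--251, 1996.
\bibitem{GMS26} M.~Grobler, N.~Morawietz, and S.~C. Sacher. Towards settling the complexity of the lettericity problem. In \emph{CiE}, LNCS 16674, pages 304--319, 2026. arXiv:2605.07899.
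\bibitem{Has01} J.~H\aa stad. Some optimal inapproximability results. \emph{Journal of the ACM}, 48(4):798--859, 2001.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.
\bibitem{Pap79} C.~H. Papadimitriou. The serializability of concurrent database updates. \emph{Journal of the ACM}, 26(4):631--653, 1979.
\bibitem{Pet02} M.~Petkov\v{s}ek. Letter graphs and well-quasi-order by induced subgraphs. \emph{Discrete Mathematics}, 244:375--388, 2002.
\bibitem{Vat26} V.~Vatter. Deciding lettericity is NP-complete, even for four-colorable comparability graphs. arXiv:2610.06482, 2026.
\end{thebibliography}

\appendix
\section{Deferred Proof of Theorem~\ref{thm:algorithm}}\label{app:algorithm}

Let $k=\ell(G)$. The algorithm does not need to know $k$. It uses two published deterministic polynomial-time algorithms, both for inputs with $\nu$ nodes and positive integer node weights.
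\begin{itemize}
\item[(A)] In a graph, one can find a set of nodes whose removal leaves a bipartite graph and whose weight is $O(\log\nu)$ times the minimum~\cite{GVY94,GVY96}.
\item[(B)] In a digraph, one can find a set of nodes whose removal leaves an acyclic digraph and whose weight is $O(\log\nu\log\log\nu)$ times the minimum~\cite{ENSS98}.
\end{itemize}

\subsection{Strands}
A \emph{strand} is a sequence of distinct vertices that forms a clique or an independent set, such that every other vertex changes its adjacency at most once along the sequence. A \emph{link} of the strand is a pair $(u,v)$ in which $v$ directly follows $u$, and the \emph{gap} of this link is $\Delta(u,v)$. The following facts are immediate from the definition.
\begin{itemize}
\item The gaps of a strand are pairwise disjoint and contain no vertex of the strand.
\item For any two vertices $u,v$ of a strand, $\Delta(u,v)$ is the union of the gaps between them.
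\item A subsequence of a strand is a strand.
\end{itemize}
A letter class, listed in the order of the representation, is a strand by Lemma~\ref{lem:interval}.

\begin{lemma}\label{lem:cover}
In polynomial time one can partition $V(G)$ into $h\le k(1+\ln n)$ strands.
\end{lemma}

\begin{proof}
We first show how to find a longest strand of $G$ within a given set $S$. A graph and its complement have the same strands, and single vertices are strands. So it suffices to treat independent strands with at least two vertices.

Try all distinct nonadjacent $f,g\in S$ as the first and last vertex, and put $T(v)=N(v)\mathbin{\triangle}N(f)$. Call $v\in S$ a \emph{candidate} if $v\notin N(f)\cup N(g)$ and $T(v)\subseteq T(g)$. Every candidate satisfies $N(v)\subseteq N(f)\cup N(g)$, so the candidates form an independent set. Hence any sequence of distinct candidates whose sets $T(v)$ weakly increase under inclusion is a strand. Conversely, every independent strand in $S$ from $f$ to $g$ is such a sequence. A longest one is found by a longest-path computation in the inclusion order, with ties broken in a fixed way.

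Now repeatedly remove a longest strand from the set $S$ of uncovered vertices, always taking strands of the original graph $G$. Some letter class of an optimal representation contains at least $|S|/k$ vertices of $S$, and these form a strand. After $j\ge1$ rounds, at most $n(1-1/k)^j<ne^{-j/k}$ vertices are uncovered. So $\lceil k\ln n\rceil$ rounds suffice.
\end{proof}

Fix such a partition. From now on, ``strand'' refers to its $h$ members. We will construct a representation in which each letter class lies within one strand.

We may assume that all gaps are nonempty. To see this, divide each strand into maximal \emph{blocks} of consecutive vertices joined by empty gaps. Let $\hat v$ be the first vertex of the block of $v$, and let $G'$ be induced by the vertices $\hat v$. For $u,v$ in a common strand and any vertex $x$,
\begin{equation}\label{eq:blocks}
x\in\Delta_G(u,v)\iff\hat x\in\Delta_{G'}(\hat u,\hat v),
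\end{equation}
where $\Delta(y,y)=\emptyset$. Indeed, both sides are false if $x$ is in that strand. Otherwise, no vertex distinguishes two members of a block, so replacing $x,u,v$ by $\hat x,\hat u,\hat v$ preserves the relevant adjacencies.

By~\eqref{eq:blocks}, the shortened strands have nonempty gaps in $G'$. Also $\ell(G')\le k$. Given a representation of $G'$ whose letter classes lie within strands, replace each $\hat v$ by its whole block, placed consecutively and with the same letter. By~\eqref{eq:blocks} and Lemma~\ref{lem:interval}, this gives a representation of $G$ with the same letters. We therefore work in $G'$, which we again call $G$. It has at most $n$ vertices and lettericity at most $k$.

\subsection{Directions and Acyclicity}
Let $\Lambda$ be the set of all links. The \emph{support} of a link $e=(u,v)$ is $B_e=\{u,v\}\cup\Delta(u,v)$. Define $\sigma_e\colon B_e\to\{1,-1\}$ as follows. Put $\sigma_e(u)=\sigma_e(v)=1$. For $x\in\Delta(u,v)$, put $\sigma_e(x)=1$ if $u$ belongs to a gap that precedes $x$ in the strand of $x$, and $\sigma_e(x)=-1$ otherwise. These signs can be computed from $G$ and the strands.

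A map $s\colon V(G)\to\{1,-1\}$ \emph{fits} a set $F\subseteq\Lambda$ if
\begin{equation}\label{eq:fits}
s(x)=s(u)\,\sigma_e(x)\qquad\text{for all }e=(u,v)\in F\text{ and }x\in B_e.
\end{equation}
Given $s$, a link $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$ if $s(u)=1$, and tail $v$ and head $u$ otherwise. Let $\Gamma(F,s)$ be the digraph on $V(G)$ that has, for each link of $F$, an arc from its tail to its head, together with arcs from its tail to $x$ and from $x$ to its head for every $x$ in its gap.

\begin{lemma}\label{lem:flip}
If $s$ and $s'$ both fit $F$, and $\Gamma(F,s)$ is acyclic, then so is $\Gamma(F,s')$.
\end{lemma}

\begin{proof}
The two digraphs have the same underlying undirected graph. By~\eqref{eq:fits}, the product $ss'$ is constant on $B_e$ for each $e\in F$. It is thus constant on each connected component of that graph. On each component, the two digraphs are therefore equal or are reverses of each other.
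\end{proof}

\begin{lemma}\label{lem:structure}
There are a set $Y^*$ of at most $2kh(h+1)$ links and a map $s^*$ that fits $\Lambda\setminus Y^*$, such that $\Gamma(\Lambda\setminus Y^*,s^*)$ is acyclic.
\end{lemma}

\begin{proof}
Fix a representation $(\prec,\lambda,D)$ of $G$ with at most $k$ letters. A \emph{piece} is a nonempty intersection of a strand with a letter class, listed in strand order. Let $Z$ consist of the first and last vertices of all pieces, so that $|Z|\le2kh$. Let $Y^*$ be the set of links whose support meets $Z$. A vertex is an end of at most two links, and it lies in at most one gap of each other strand. Hence $|Y^*|\le(h+1)|Z|\le2kh(h+1)$.

Gaps are nonempty, so Lemma~\ref{lem:between} applies to any three consecutive vertices of a piece. Each piece is therefore increasing or decreasing in $\prec$. Put $s^*(x)=1$ if the piece of $x$ is increasing or a singleton, and $s^*(x)=-1$ otherwise. For $x\notin Z$, let $x^-$ and $x^+$ be the predecessor and successor of $x$ in its piece. By Lemma~\ref{lem:interval},
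\begin{equation}\label{eq:sides}
\Delta(x^-,x)\prec x\prec\Delta(x,x^+)\quad\text{if }s^*(x)=1,
\end{equation}
and the reverse relations hold if $s^*(x)=-1$.

Let $e=(u,v)\notin Y^*$. We show that~\eqref{eq:fits} holds for $e$ and $s^*$, and that the arcs of $e$ point forward in $\prec$. This will prove the lemma. Reversing $\prec$ and transposing $D$ leaves $Z$ unchanged, negates $s^*$ outside $Z$, and preserves both assertions. So we may assume $s^*(u)=1$.

\smallskip\noindent\emph{The vertex $v$ has $s^*(v)=1$.}
This is clear if $u$ and $v$ are in the same piece. Otherwise, in their strand, $u^-$ and $v^-$ both precede $u$, while $u^+$ and $v^+$ both follow $v$. Choose $\alpha$ in the gap just before $u$ and $\beta$ in the gap just after $v$. Then
\[
\alpha\in\Delta(u^-,u)\cap\Delta(v^-,v),\qquad\beta\in\Delta(u,u^+)\cap\Delta(v,v^+).
\]
Applying~\eqref{eq:sides} to $u$ gives $\alpha\prec\beta$. If $s^*(v)=-1$, the reverse relations for $v$ would give $\beta\prec\alpha$.

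\smallskip\noindent\emph{The arcs of $e$ point forward.}
The gap $\Delta(u,v)$ is contained in both $\Delta(u,u^+)$ and $\Delta(v^-,v)$. So~\eqref{eq:sides} gives $u\prec\Delta(u,v)\prec v$. As the gap is nonempty, also $u\prec v$.

\smallskip\noindent\emph{Every $x\in\Delta(u,v)$ has $s^*(x)=\sigma_e(x)$.}
Let $y$ be the $\prec$-smallest vertex of the piece of $x$. Then $y\in Z$ and $x\notin Z$, so $y\prec x$. Also $y\ne u$, as they lie in different strands. Suppose that $u\prec y$. Then $u\prec y\prec x\prec v$, so by Lemma~\ref{lem:interval} neither $u$ nor $v$ distinguishes $y$ and $x$. Thus $y\in\Delta(u,v)$, contradicting $e\notin Y^*$. Hence $y\prec u\prec x$.

Put $a=\lambda(u)$ and $b=\lambda(x)=\lambda(y)$. The vertex $x$ distinguishes $u$ and $u^+$ and lies between them, so exactly one of $(a,b)$ and $(b,a)$ is in $D$. Since $y\prec u\prec x$, it follows that $u\in\Delta(y,x)$. So $u$ belongs to a gap between $y$ and $x$ in their strand, and to no other gap of that strand. If $s^*(x)=1$, then $y$ precedes $x$ in the strand, and $\sigma_e(x)=1$. If $s^*(x)=-1$, then $y$ follows $x$, and $\sigma_e(x)=-1$.
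\end{proof}

\subsection{The Algorithm}
We apply (A) and (B) to auxiliary graphs with $O(n^2)$ nodes. Their nodes are \emph{light}, of weight $1$, or \emph{heavy}, of weight $2n$. In both cases there are fewer than $2n$ light nodes, and removing all of them is a feasible solution. If a returned solution contains a heavy node, we replace it by this cheaper one. So we may assume that only light nodes are removed.

\smallskip\noindent\textbf{Step 1: choosing directions.}
Form a graph with a heavy node for each vertex and a light node for each link. For $x\in B_e$, join $e$ to $x$ by an edge if $\sigma_e(x)=-1$, and by a path of length two through a new heavy node if $\sigma_e(x)=1$.

Remove a set $Y$ of light nodes. A map $c$ from the vertices and the remaining links to $\{1,-1\}$ extends to a proper two-coloring exactly when $c(x)=c(e)\sigma_e(x)$ for all $e\notin Y$ and $x\in B_e$. For $e=(u,v)$ this forces $c(e)=c(u)$. Hence the remaining graph is bipartite if and only if some map fits $\Lambda\setminus Y$.

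By Lemma~\ref{lem:structure}, the set $Y^*$ is a feasible solution. So (A) yields a set $Y_1$ with $|Y_1|=O(\log n)\cdot|Y^*|$. A two-coloring of the remaining graph gives a map $s$ that fits $F=\Lambda\setminus Y_1$.

\smallskip\noindent\textbf{Step 2: breaking cycles.}
Form a digraph with a heavy node for each vertex and two light nodes $e',e''$ for each $e\in F$. With tails and heads taken with respect to $s$, add the arcs
\[
\operatorname{tail}(e)\to e'\to e''\to\operatorname{head}(e),\qquad e'\to x\to e''\quad\text{for each $x$ in the gap of $e$}.
\]
The paths through $e'$ and $e''$ from one heavy node to the next correspond exactly to the arcs that $e$ contributes to $\Gamma(F,s)$.

Both $s$ and $s^*$ fit $F\setminus Y^*$. By Lemmas~\ref{lem:flip} and~\ref{lem:structure}, the digraph $\Gamma(F\setminus Y^*,s)$ is acyclic. Removing both light nodes of each link in $F\cap Y^*$ is therefore a feasible solution of weight at most $2|Y^*|$. Run (B), and let $Y_2$ be the set of links that lose at least one node. Then $|Y_2|=O(\log^2n)\cdot|Y^*|$, and $\Gamma(F\setminus Y_2,s)$ is acyclic.

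\smallskip\noindent\textbf{Step 3: assigning letters.}
Let $\prec$ be a topological order of $\Gamma(F\setminus Y_2,s)$. Cut the strands at the links of $Y_1\cup Y_2$, and give each resulting part a letter of its own.

By~\eqref{eq:fits}, $s$ is constant on each part. So each part is increasing or decreasing in $\prec$, and each of its gaps lies between the two ends of the corresponding link. The distinguishers of any two vertices of a part are the union of the gaps between them, and hence lie between them in $\prec$. By Lemma~\ref{lem:interval}, we obtain a letter representation whose classes lie within strands.

\smallskip
All steps take polynomial time. By Lemmas~\ref{lem:cover} and~\ref{lem:structure}, the number of letters is
\[
h+|Y_1|+|Y_2|=O(kh^2\log^2n)=O(k^3\log^4n).
\]
It is also at most $n$. It is therefore $O\bigl((k^3\log^4n)^{1/3}\,n^{2/3}\bigr)=O(k\cdot n^{2/3}\log^{4/3}n)$, which completes the proof of Theorem~\ref{thm:algorithm}. \qed

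\end{document}
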